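\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage[textwidth=160mm,top=30mm,bottom=30mm,hmarginratio=1:1]{geometry}

\DeclareMathOperator{\tr}{Tr}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Singular limits of the subelliptic Allen--Cahn equation:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
De Zan and Soravia recently identified the singular limits of a bistable reaction-diffusion equation whose diffusion is a Riemannian approximation of a sum of squares of vector fields. The limiting front obeys a subelliptic eikonal equation if the traveling wave speed $c$ is nonzero, and it moves by horizontal mean curvature if $c=0$.

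We give a short proof of both results. One maximum principle argument, in which a test function is transported along a minimizing geodesic, gives the propagation of the front in both scalings, characteristic points included. It uses no corrector, no gluing of subsolutions and no generalized flows.

The proof allows any rate in the Riemannian approximation. For $c=0$ it applies to all pointwise linearly independent $C^2$ vector fields, in place of the generators of a step two Carnot group. In that case the comparison principle for the level set equation is a hypothesis, as it is in the original theorem.
\end{abstract}

\section{Introduction}

Let $f$ be a bistable nonlinearity, with stable zeroes $m_-<m_+$ and an unstable zero $m_o$ between them. On large scales, a solution of the Allen--Cahn equation \cite{ac}
\[
u_t-\Delta u+f(u)=0\quad\text{in }\R^n\times(0,+\infty)
\]
divides space into two phases, where it is close to $m_-$ and to $m_+$. The front between them moves to leading order with the speed $c$ of the traveling wave of $f$. If $c=0$, it moves on a slower time scale by mean curvature. Global in time proofs were given by Barles, Bronsard, Souganidis \cite{bbs}, Evans, Soner, Souganidis \cite{ess} and Barles, Soner, Souganidis \cite{bss}.

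De Zan and Soravia \cite{dzs} replace the Laplacian by $\sum_jX_j^2$, where $X_1,\dots,X_m$ are vector fields in $\R^n$. They regularize this operator as $L_\ep=\sum_jX_j^2+\ep^{2k}\Delta$ and study two problems as $\ep\to0^+$.

\medskip\noindent\textbf{Case 1} ($c\neq0$):
\begin{equation}\label{case1}
u^\ep_t-\ep L_\ep u^\ep+\ep^{-1}f(u^\ep)=0\quad\text{in }\R^n\times(0,+\infty).
\end{equation}
\textbf{Case 2} ($c=0$):
\begin{equation}\label{case2}
u^\ep_t-L_\ep u^\ep+\ep^{-2}f(u^\ep)=0\quad\text{in }\R^n\times(0,+\infty).
\end{equation}
They show that $u^\ep\to m_\pm$ where $\pm v>0$. In Case 1 the function $v$ solves the eikonal equation
\begin{equation}\label{eik}
v_t+c|Xv|=0,
\end{equation}
and in Case 2 it solves the horizontal mean curvature flow equation
\begin{equation}\label{mcf}
v_t-\tr X^2v+\frac{\langle X^2v\,Xv,Xv\rangle}{|Xv|^2}=0.
\end{equation}
Their first theorem assumes $0<k<1$. The second assumes that $0<k<1/4$, that the fields generate a step two Carnot group, and that \eqref{mcf} has a comparison principle.

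The proof in \cite{dzs} is the only one known to us. Given a test function $\phi$, it composes the traveling wave with the quotient of $\phi$ by the length of its regularized horizontal gradient, adds a corrector in Case 2, and glues the result to constants. The denominator is of order $\ep^k$ at characteristic points, where $X\phi=0$, and its derivatives cause the restrictions on $k$. The construction is made twice in each case. The proof also uses Chen's estimates on the generation of interfaces \cite{chen}, and the equivalence of generalized flows with the level set approach \cite{bdl,dzs20}.

In this paper we prove both theorems without any of these ingredients. The main point is Lemma \ref{prop}, which replaces the four constructions. We write $u^\ep$ as a traveling wave with phase $z$, and maximize the test function over Riemannian balls whose radius depends on $z$. At the maximum we transport the test function along the optimal geodesic. The transported function is $C^2$ close to the original one in $(x,t)$, however degenerate the metric is, and the curvature term comes from differentiating a linear transport equation. Two exponential barriers take care of the initial data, and a penalization in horizontal directions identifies the limit equation at characteristic points. As by-products, every $k>0$ is allowed and the group structure is not needed.

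Several ideas are borrowed. The division into initialization, propagation and conclusion, with local smooth test functions and with phases defined by a rate of convergence, is due to Barles, Souganidis \cite{bs} and Barles, Da Lio \cite{bdl}, and is also the scheme of \cite{dzs}. The change of unknown from $u^\ep$ to $z$ comes from \cite{bbs,bss}. Using a distance function from one side only, with an offset and a small vertical shift of the wave, goes back to \cite{ess}. Suprema over balls of variable radius were used by Caffarelli \cite{caf} for free boundaries, and our first order condition is Pontryagin's maximum principle. Exponential barriers are standard in the geometric optics of reaction-diffusion equations \cite{evso}. Lemma \ref{bg} follows the quartic penalization of Barles, Georgelin \cite{bage}, which was carried to the Heisenberg group by Ferrari, Liu, Manfredi \cite{flm} and to step two groups in \cite{dzs20}. Our change there is to penalize horizontal displacements only, so that no homogeneous norm is needed.

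The level set theory of geometric flows originates with Evans, Spruck \cite{es} and Chen, Giga, Goto \cite{cgg}. For \eqref{mcf}, existence is treated by Capogna, Citti \cite{caci} and Dirr, Dragoni, von Renesse \cite{ddr}. Comparison is known under additional hypotheses \cite{caci,flm,baci}, and we add nothing to that question. Recent work in the Heisenberg group includes a formal derivation of the flow from a mean field equation \cite{cddg}, a minimizing movement scheme \cite{cnp} and the mean convex flow \cite{bff}.

Section 2 fixes the notation and describes the method. Section 3 treats Case 1, and its lemmas are stated so as to serve for Case 2 as well. Section 4 adds the two short steps needed for Case 2. The Appendix records the classical facts that we use.

\section{Preliminaries on degenerate Allen--Cahn equations and level set flows}

Let $\sigma\in C^2(\R^n,\R^{n\times m})$ and $X_j=\sum_i\sigma_{ij}\partial_i$. We write $X\phi=(X_j\phi)_j$ for the horizontal gradient and $X^2\phi$ for the symmetric part of $(X_iX_j\phi)_{ij}$. Fix $k>0$. For $0<\ep\le1$, the columns of
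\[
\sigma_\ep=(\sigma\;|\;\ep^kI_n)
\]
define vector fields $Y_1,\dots,Y_{m+n}$. We omit their dependence on $\ep$ and define $Y\phi$ and $Y^2\phi$ as above. Thus $Y\phi=(X\phi,\ep^k\nabla\phi)$ and $L_\ep\phi=\tr Y^2\phi$. Constants denoted by $C$ are independent of $\ep$.

We assume that $f\in C^2(\R)$ vanishes at $m_-<m_o<m_+$ and that
\begin{equation}\label{f}
f>0\text{ in }(m_-,m_o),\qquad f<0\text{ in }(m_o,m_+),\qquad f'(m_\pm)>0.
\end{equation}
The traveling wave solves $\ddot q+c\dot q=f(q)$, with $q(\pm\infty)=m_\pm$. For some $N,b>0$ it satisfies
\begin{equation}\label{q}
\dot q>0,\qquad|\ddot q|\le N\dot q,\qquad |q(\pm s)-m_\pm|+\dot q(\pm s)\le Ce^{-bs}\quad(s\ge0).
\end{equation}
These properties follow from the hypotheses of \cite{dzs}, see Appendix \ref{appwave}.

A \emph{solution} of \eqref{case1} or \eqref{case2} is a continuous function $u^\ep:\R^n\times[0,+\infty)\to[m_-,m_+]$ which solves the equation classically for $t>0$. The solutions considered in \cite{dzs} are of this kind, by the maximum principle and interior parabolic regularity. The initial datum $g:\R^n\to[m_-,m_+]$ is continuous and takes values on both sides of $m_o$. We denote by $d_o$ the signed Euclidean distance to $\{g=m_o\}$, with the sign of $g-m_o$.

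The Riemannian approximation comes with a distance $d_\ep$, that of the metric $(\sigma_\ep\sigma_\ep^T)^{-1}$. We only use it when $\sigma$ has compact support. Then $|x-y|\le Cd_\ep(x,y)$, and the control system
\begin{equation}\label{control}
\dot\gamma(s)=\sigma_\ep(\gamma(s))\,\alpha(s),\qquad \alpha(s)\in\R^{m+n},\quad|\alpha(s)|\le1,
\end{equation}
has the following standard properties, see Appendix \ref{appgeo}.
\begin{description}
\item[(R1)] Every trajectory satisfies $d_\ep(\gamma(s),\gamma(s'))\le|s-s'|$.
\item[(R2)] If $s_0<s_1$ and $d_\ep(x,y)\le s_1-s_0$, there is a control $\alpha\in C^2(\R,\R^{m+n})$ of constant norm whose trajectory with $\gamma(s_0)=x$ has $\gamma(s_1)=y$.
\item[(R3)] For this control, let $T_s$ be the flow of \eqref{control} from time $s$ to time $s_1$. Then $T_s(x)$ is $C^2$ in $(s,x)$, and $\|T_s-\mathrm{id}\|_{C^2(\R^n)}\le C|s_1-s|$ for $|s_1-s|\le1$, where $C$ depends only on $\sigma$.
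\end{description}

\subsection{Viscosity super and subsolutions}

Write \eqref{eik} or \eqref{mcf} in Euclidean coordinates as $v_t+G(x,\nabla v,D^2v)=0$. Let $G^*$ and $G_*$ be the upper and lower semicontinuous envelopes of $G$, and abbreviate $G^*[\phi]=G^*(x,\nabla\phi,D^2\phi)$, and likewise for $G$ and $G_*$.

\begin{defin}\label{visc}
A lower semicontinuous function $w$ is a \emph{supersolution} if $\phi_t+G^*[\phi]\ge0$ at every local minimum point of $w-\phi$ with $t>0$, for every $\phi\in C^2$. An upper semicontinuous function $w$ is a \emph{subsolution} if $\phi_t+G_*[\phi]\le0$ at every such local maximum point. A \emph{viscosity solution} is a continuous function with both properties.

The \emph{comparison principle} holds if $w_1(\cdot,0)\le w_2(\cdot,0)$ implies $w_1\le w_2$, whenever $w_1$ is a bounded subsolution and $w_2$ is a bounded supersolution, both semicontinuous up to $t=0$.
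\end{defin}

As usual, it suffices to consider strict extrema. The singular limit will first produce the operator
\[
\widehat F(p,S)=
\begin{cases}
c|p|&\text{in Case 1},\\
\max\{\langle S\nu,\nu\rangle-\tr S:\ \nu\in\R^m,\ |\nu|\le1,\ \nu\cdot p=|p|\}&\text{in Case 2},
\end{cases}
\]
where $p\in\R^m$ and $S$ is a symmetric matrix. It is locally bounded and upper semicontinuous, $\widehat F(0,0)=0$, and $\widehat F(0,S)\ge0$ if $S\le0$. Put $\widehat F[\phi]=\widehat F(X\phi,X^2\phi)$. We call $w$ a \emph{relaxed supersolution} if it satisfies Definition \ref{visc} with $\widehat F[\phi]$ in place of $G^*[\phi]$. In Case 1 nothing changes. In Case 2 this is the notion used in \cite{es,caci}, and $\widehat F[\phi]=G[\phi]$ wherever $X\phi\neq0$.

\subsection{The abstract method}\label{method}

Replacing $u^\ep,g,v,c,f(s),q(s)$ by $-u^\ep,-g,-v,-c,-f(-s),-q(-s)$ preserves our hypotheses and exchanges the two phases. It is therefore enough to prove convergence to $m_+$.

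Let $\Omega$ be the set of points of $\R^n\times(0,+\infty)$ having a neighborhood on which $m_+-u^\ep=O(\ep^2)$ uniformly as $\ep\to0^+$. It is open, and the estimate is uniform on its compact subsets. Let $\chi$ be the indicator function of
\[
\Omega\cup\big(\{g>m_o\}\times\{0\}\big).
\]
The proof has three steps.

\smallskip\noindent
1. \emph{Initialization}: if $g(\hat x)>m_o$, then $B(\hat x,r)\times(0,h)\subset\Omega$ for some $r,h>0$. Hence $\chi$ is lower semicontinuous up to $t=0$.

\smallskip\noindent
2. \emph{Propagation}: $\chi$ is a supersolution.

\smallskip\noindent
3. \emph{Conclusion}: let $v$ be the viscosity solution with $v(\cdot,0)=d_o$. The equation is invariant under smooth changes of the unknown with positive derivative, so $\tanh v$ is a bounded solution. Since $\tanh d_o\le\chi(\cdot,0)$, the comparison principle gives $\tanh v\le\chi$. Thus $\{v>0,\ t>0\}\subset\Omega$.

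\smallskip
It remains to carry out steps 1 and 2. A \emph{cylinder} is a set $Q=\overline B\times[t_1,t_2]$, where $B$ is a Euclidean ball and $0\le t_1<t_2$. Its parabolic boundary is $\partial_pQ=Q\setminus(B\times(t_1,t_2])$.

\section{The first asymptotic problem}

The following statement contains \cite[Theorem 3.1]{dzs}.

\begin{thm}\label{thm1}
Assume \eqref{f} and \eqref{q} with $c\neq0$. Let $\sigma\in C^2$ be bounded and Lipschitz continuous, and let $k>0$. Let $u^\ep$ solve \eqref{case1} with $u^\ep(\cdot,0)=g$, and let $v$ be the viscosity solution of \eqref{eik} with $v(\cdot,0)=d_o$. Then, as $\ep\to0^+$,
\begin{equation}\label{limit}
u^\ep=
\begin{cases}
m_++O(\ep^2)&\text{locally uniformly in }\{v>0,\ t>0\},\\
m_-+O(\ep^2)&\text{locally uniformly in }\{v<0,\ t>0\}.
\end{cases}
\end{equation}
\end{thm}

\begin{rem}
The global bounds on $\sigma$ serve only to make \eqref{eik} well posed, see Appendix \ref{appcomp}. The two lemmas and the corollary below are local and hold for every $\sigma\in C^2$.
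\end{rem}

\emph{First step: initialization.} One barrier keeps $u^\ep$ above the unstable zero for a short time, and a second one drives it to $m_+$.

\begin{lem}\label{init}
Let $u^\ep$ solve \eqref{case1} with $u^\ep(\cdot,0)=g$, the value of $c$ being arbitrary. If $g(\hat x)>m_o$, there are $r,h,\tau>0$ such that, for small $\ep$,
\[
m_+-u^\ep(x,t)\le(m_+-m_-)\,e^{-\tau t/\ep}\qquad\text{in }\overline B(\hat x,r)\times[0,h].
\]
\end{lem}

\begin{proof}
We use the following form of the maximum principle. Let $Q$ be a cylinder and $\Lambda\in\R$, and suppose that in $Q\setminus\partial_pQ$
\begin{equation}\label{mp}
w_t-\ep L_\ep w\le\frac\Lambda\ep\,w\ \text{ where }w>0,\qquad\theta_t-\ep L_\ep\theta-|Y\theta|^2>\Lambda.
\end{equation}
Then a positive maximum $M$ of $we^{-\theta/\ep}$ over $Q$ can be attained only on $\partial_pQ$. Otherwise $Me^{\theta/\ep}$ would touch $w$ from above at a point of $Q\setminus\partial_pQ$. There we would have $w_t-\ep L_\ep w\ge(\theta_t-\ep L_\ep\theta-|Y\theta|^2)w/\ep$, contrary to \eqref{mp}.

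Choose $r>0$ and constants $m_o<a_1<a_2$ with $g>a_2$ on $\overline B(\hat x,3r)$. Since $f(a_2)<0$, conditions \eqref{mp} hold in $\overline B(\hat x,3r)\times[0,h]$ for
\[
w=a_2-u^\ep,\qquad\Lambda=\max_{[m_-,m_+]}|f'|,\qquad\theta=C_0t+|x-\hat x|^2-9r^2,\qquad h=r^2/C_0,
\]
if $C_0$ is large. We have $w<0$ at $t=0$, and $\theta\ge0$ on the lateral boundary. Hence $w\le(m_+-m_-)e^{\theta/\ep}$. In $Q'=\overline B(\hat x,2r)\times[0,h]$ we have $\theta\le-4r^2$, so $u^\ep\ge a_1$ there for small $\ep$.

By \eqref{f} there is $\Lambda_1>0$ with $f(s)\le-\Lambda_1(m_+-s)$ on $[a_1,m_+]$. So \eqref{mp} holds in $Q'$ for
\[
w=m_+-u^\ep,\qquad\Lambda=-\Lambda_1,\qquad\theta=\ell\,t\,(|x-\hat x|^2-4r^2),
\]
if $\ell>0$ is small, independently of $\ep$. Since $\theta=0$ on $\partial_pQ'$, we again get $w\le(m_+-m_-)e^{\theta/\ep}$. Take $\tau=3\ell r^2$.
\end{proof}

\emph{Second step: propagation.} We treat the two cases together by writing the equation as
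\begin{equation}\label{both}
u^\ep_t-\kappa L_\ep u^\ep+\kappa\ep^{-2}f(u^\ep)=0,
\end{equation}
with $\kappa=\ep$ in Case 1 and $\kappa=1$ in Case 2. In either case $\kappa c/\ep=c$.

\begin{lem}\label{prop}
Let $u^\ep$ be any family of solutions of \eqref{both}. Let $Q=\overline B\times[t_1,t_2]$ be a cylinder, and let $\phi\in C^2(\R^n\times[t_1,t_2])$ satisfy $\phi_t+\widehat F[\phi]<0$ in $Q$. If $m_+-u^\ep=O(\ep^2)$ uniformly on $\partial_pQ\cap\{\phi\ge0\}$, then the same holds on $Q\cap\{\phi\ge\beta\}$ for every $\beta>0$.
\end{lem}

\begin{proof}
The equation is used only in $Q$. After multiplying $\sigma$ by a cut-off equal to $1$ near $\overline B$, we may therefore use (R1)--(R3). Throughout, $\ep$ is small and $\delta=\sqrt\ep$.

\smallskip
1. \emph{Change of unknown.} Fix $K>0$ with $m_+-u^\ep\le K\ep^2$ on $\partial_pQ\cap\{\phi\ge0\}$. Define a continuous function $z:Q\to(-\infty,+\infty]$ by
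\[
u^\ep+K\ep^2=q(z/\ep),
\]
with $z=+\infty$ where $u^\ep+K\ep^2\ge m_+$. In particular $z=+\infty$ on $\partial_pQ\cap\{\phi\ge0\}$. Since $u^\ep\ge m_-$, the exponential decay in \eqref{q} gives $z\ge-\delta$. Where $z$ is finite and $t>t_1$, equation \eqref{both} and the identity $f(q)=\ddot q+c\dot q$ give
\begin{equation}\label{zeq}
z_t-\kappa L_\ep z+c+\frac\kappa\ep\,\frac{\ddot q}{\dot q}\,(1-|Yz|^2)=J,\qquad
J:=\frac\kappa\ep\,\frac{f(q)-f(q-K\ep^2)}{\dot q},
\end{equation}
with $q,\dot q,\ddot q$ evaluated at $z/\ep$. If $z/\ep$ lies outside a fixed bounded interval, then $f(q)-f(q-K\ep^2)\ge\ep^2/C$, because $f'(m_\pm)>0$. On that interval $\dot q\ge1/C$. For $z\ge\delta/2$ we have $\dot q\le Ce^{-b/(2\sqrt\ep)}$. Therefore
\begin{equation}\label{J}
J\ge-C\ep\ \text{ always},\qquad J\ge\ep^{-3}\ \text{ if }z\ge\delta/2.
\end{equation}

It suffices to show that $z>\delta/2$ on $Q\cap\{\phi\ge\beta\}$, since then $m_+-u^\ep\le(K+1)\ep^2$ there. Suppose that this fails along a sequence $\ep\to0$.

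\smallskip
2. \emph{A maximum problem.} Put $H(s)=e^{(s-\delta)/\ep}$. Let $(\bar x,\bar t,\bar y)$ maximize
\begin{equation}\label{max}
\phi(y,t)-H(z(x,t))\quad\text{over}\quad\{(x,t,y)\in Q\times\R^n:\ z(x,t)+d_\ep(x,y)\le2\delta\},
\end{equation}
which is a compact set, and put $\bar z=z(\bar x,\bar t)$. Taking $y=x$ at a point where $\phi\ge\beta$ and $z\le\delta/2$, we see that the maximum is at least $\beta-H(\delta/2)\ge\beta/2$. Also $|\bar x-\bar y|\le C\delta$, because $\bar z\ge-\delta$. Hence $\phi(\bar x,\bar t)>0$, and since $\bar z$ is finite, $(\bar x,\bar t)\notin\partial_pQ$. Moreover $H(\bar z)\le C$, so $\bar z<2\delta$.

By (R2), a control $\alpha$ of constant norm steers $\bar x$ at time $\bar z$ to $\bar y$ at time $2\delta$. Let $T_s$ be its flow from time $s$ to time $2\delta$, and set
\[
\Psi(x,t,s)=\phi(T_s(x),t).
\]
This $C^2$ function is constant along the trajectories of the control, that is
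\begin{equation}\label{transport}
\Psi_s+\alpha(s)\cdot Y\Psi=0.
\end{equation}
We now vary first $y$ and then $(x,t)$ in \eqref{max}. Derivatives are evaluated at $(x,t,s)=(\bar x,\bar t,\bar z)$, and so are $\alpha$ and $H$.

\smallskip
3. \emph{Variation of $y$.} Starting from $\bar x$, use a constant unit control $e$ during $[\bar z,\bar z+h]$ and then the control $\alpha$ until time $2\delta$. By (R1), the end point $y$ is admissible together with $(\bar x,\bar t)$, so $\phi(y,\bar t)\le\phi(\bar y,\bar t)$. Differentiating at $h=0^+$ gives $e\cdot Y\Psi+\Psi_s\le0$. Since $e$ is arbitrary, \eqref{transport} yields $\lambda:=|Y\Psi|\le\alpha\cdot Y\Psi$. As $|\alpha|\le1$, this means that
\begin{equation}\label{first}
Y\Psi=\lambda\alpha,\qquad\Psi_s=-\lambda,\qquad|\alpha|=1\ \text{ if }\lambda>0.
\end{equation}
Next apply $\alpha\cdot Y$ and $\partial_s$ to \eqref{transport}. Since $|\alpha|$ is constant, $\dot\alpha\cdot Y\Psi=\lambda\,\dot\alpha\cdot\alpha=0$, and we obtain
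\begin{equation}\label{second}
\alpha\cdot Y\Psi_s=-\langle Y^2\Psi\,\alpha,\alpha\rangle,\qquad\Psi_{ss}=\langle Y^2\Psi\,\alpha,\alpha\rangle.
\end{equation}

\smallskip
4. \emph{Variation of $(x,t)$.} By (R1), the point $y=T_{z(x,t)}(x)$ is admissible for $(x,t)\in Q$ near $(\bar x,\bar t)$. Thus
\[
W(x,t)=\Psi(x,t,z(x,t))-H(z(x,t))
\]
has a local maximum relative to $Q$ at $(\bar x,\bar t)$. There $YW=0$ and $W_t-\kappa L_\ep W\ge0$. Put
\[
\mu=\lambda+H'>0,\qquad\omega=\lambda/\mu\in[0,1),\qquad\nu_\ep=\sqrt{2\omega-\omega^2}\;\alpha.
\]
By \eqref{first}, $YW=\lambda\alpha-\mu Yz$. Hence $Yz=\omega\alpha$ and $|Yz|=\omega$. The chain rule and \eqref{second} give $W_t=\Psi_t-\mu z_t$ and
\begin{align*}
L_\ep W&=L_\ep\Psi+2\,Y\Psi_s\cdot Yz+(\Psi_{ss}-H'')|Yz|^2-\mu L_\ep z\\
&=L_\ep\Psi-\langle Y^2\Psi\,\nu_\ep,\nu_\ep\rangle-\omega^2H''-\mu L_\ep z.
\end{align*}
Consequently
\[
\mu(z_t-\kappa L_\ep z)\le\Psi_t+\kappa\big(\langle Y^2\Psi\,\nu_\ep,\nu_\ep\rangle-L_\ep\Psi\big)+H''.
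\]
Multiply \eqref{zeq} by $\mu$ and insert this bound. Since $|\ddot q|\le N\dot q$, $H''=H'/\ep$ and $\mu(1-\omega^2)=(1+\omega)H'$, we find
\begin{equation}\label{key}
\mu J\le I_\ep+\frac{CH'}\ep,\qquad
I_\ep:=\Psi_t+c|Y\Psi|+\kappa\big(\langle Y^2\Psi\,\nu_\ep,\nu_\ep\rangle-\tr Y^2\Psi\big).
\end{equation}

\smallskip
5. \emph{Passage to the limit.} Along a subsequence, $(\bar x,\bar t)\to(x_0,t_0)\in Q$, and the first $m$ components of $\nu_\ep$ converge to some $\nu$ with $|\nu|\le1$. Since $2\delta-\bar z\le3\delta$ and $\ep^k\to0$, property (R3) shows that
\begin{equation}\label{conv}
\Psi_t\to\phi_t,\qquad Y\Psi\to(X\phi,0),\qquad Y^2\Psi\to\begin{pmatrix}X^2\phi&0\\0&0\end{pmatrix},
\end{equation}
with the limits evaluated at $(x_0,t_0)$. In particular $I_\ep$ and $\lambda$ are bounded.

If $H'(\bar z)>\ep^2$, then $\bar z>\delta/2$. Dividing \eqref{key} by $\mu\ge H'$ and using \eqref{J}, we would get $\ep^{-3}\le C\ep^{-2}$, which is false. Hence $H'(\bar z)\le\ep^2$. Then $\mu$ is bounded, and \eqref{J} and \eqref{key} give $I_\ep\ge-C\ep$. Moreover
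\[
\nu_\ep\cdot Y\Psi\ge\omega\lambda=\lambda-\omega H'\ge|Y\Psi|-\ep^2,
\]
so that $\nu\cdot X\phi=|X\phi|$ at $(x_0,t_0)$. By \eqref{conv} and the definition of $\widehat F$,
\[
0\le\lim I_\ep\le(\phi_t+\widehat F[\phi])(x_0,t_0),
\]
contrary to the hypothesis on $\phi$.
\end{proof}

\begin{cor}\label{relaxed}
In both cases, $\chi$ is a relaxed supersolution in $\R^n\times(0,+\infty)$.
\end{cor}

\begin{proof}
Let $\chi-\phi$ have a strict local minimum at $P=(x_0,t_0)$, with $t_0>0$ and $\phi(P)=0$. If $P\in\Omega$, then $\phi$ has a local maximum at $P$. So $\phi_t=0$, $X\phi=0$ and $X^2\phi\le0$ there, and $\phi_t+\widehat F[\phi]\ge0$.

Let $P\notin\Omega$, and suppose that $\phi_t+\widehat F[\phi]<0$ at $P$. This inequality persists in a small cylinder $Q$ centered at $P$, and $\chi-\phi\ge3\beta$ on $\partial_pQ$ for some $\beta>0$. On the compact set $\partial_pQ\cap\{\phi+2\beta\ge0\}$ we have $\chi>0$, so this set lies in $\Omega$. Lemma \ref{prop}, applied to $\phi+2\beta$, gives $m_+-u^\ep=O(\ep^2)$ on $Q\cap\{\phi\ge-\beta\}$. This is a neighborhood of $P$, so $P\in\Omega$, a contradiction.
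\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Lemma \ref{init} is the initialization step, and Corollary \ref{relaxed} is the propagation step. Equation \eqref{eik} has a comparison principle by Appendix \ref{appcomp}, so Section \ref{method} gives \eqref{limit}.
\end{proof}

\section{The second asymptotic problem}

We turn to the case $c=0$. The following statement contains \cite[Theorem 4.1]{dzs}.

\begin{thm}\label{thm2}
Assume \eqref{f} and \eqref{q} with $c=0$. Let $\sigma\in C^2$ have rank $m$ at every point, let $k>0$, and suppose that the comparison principle holds for \eqref{mcf}. Let $u^\ep$ solve \eqref{case2} with $u^\ep(\cdot,0)=g$, and let $v$ be a viscosity solution of \eqref{mcf} with $v(\cdot,0)=d_o$. Then \eqref{limit} holds.
\end{thm}

\begin{rem}
The generators of a Carnot group of any step are smooth and pointwise linearly independent, so they satisfy the hypothesis on $\sigma$. No bound at infinity is imposed, which matters because their coefficients are unbounded in the usual coordinates. The rank condition enters only in Lemma \ref{bg}, and the comparison principle only in step 3 of Section \ref{method}.
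\end{rem}

\emph{First step: initialization.} Up to times of order $\ep$, this is the first problem in a different time unit.

\begin{lem}\label{init2}
If $g(\hat x)>m_o$, then $B(\hat x,r/2)\times(0,\bar h)\subset\Omega$ for some $r,\bar h>0$.
\end{lem}

\begin{proof}
The function $u^\ep(x,\ep t)$ solves \eqref{case1}. By Lemma \ref{init} there are $r,h>0$ such that $m_+-u^\ep(\cdot,\ep h)\le\ep^2$ on $\overline B(\hat x,r)$ for small $\ep$. Let
\[
Q=\overline B(\hat x,r)\times[0,1],\qquad\phi(x,t)=r^2-|x-\hat x|^2-C_1t,
\]
with $C_1\ge r^2$ so large that $\phi_t+\widehat F[\phi]<0$ in $Q$. Then $\partial_pQ\cap\{\phi\ge0\}=\overline B(\hat x,r)\times\{0\}$. Apply Lemma \ref{prop} to the solutions $u^\ep(x,t+\ep h)$, with $\beta=r^2/2$. It gives $m_+-u^\ep=O(\ep^2)$ on $\overline B(\hat x,r/2)\times[\ep h,\bar h]$, where $\bar h=r^2/(4C_1)$.
\end{proof}

\emph{Second step: propagation.} By Corollary \ref{relaxed}, it remains to pass from $\widehat F$ to $G^*$ at characteristic points. We use only test functions $\psi$ with $X\psi\ne0$, or with $X\psi=0$ and $X^2\psi=0$. The proof thus extends the reduction of \cite{bage} beyond step two groups, a question raised in \cite[Remark 2.7]{dzs}.

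\begin{lem}\label{bg}
If $\sigma$ has rank $m$ everywhere, every bounded relaxed supersolution $w$ of \eqref{mcf} is a supersolution.
\end{lem}

\begin{proof}
Let $w-\phi$ have a strict local minimum at $(x_0,t_0)$, with $t_0>0$. For $x$ near $x_0$ and small $e\in\R^m$, let $E_e(x)$ be the time one flow of the field $e\cdot X$. It is $C^2$ in $(e,x)$, and for every $\psi\in C^2$
\begin{equation}\label{taylor}
\psi(E_e(x))=\psi(x)+e\cdot X\psi(x)+\tfrac12\langle X^2\psi(x)e,e\rangle+o(|e|^2).
\end{equation}
For $j\in\mathbb N$, let $(x_j,t_j,e_j)$ minimize
\begin{equation}\label{pen}
w(x,t)-\phi(E_e(x),t)+j|e|^4
\end{equation}
over a fixed small compact neighborhood of $(x_0,t_0,0)$. Since $j|e_j|^4$ is bounded, $e_j\to0$. Lower semicontinuity and the strictness of the minimum then give $(x_j,t_j)\to(x_0,t_0)$. Along a subsequence, one of two cases occurs.

\smallskip
1. $e_j\neq0$. Put $\psi_j(x,t)=\phi(E_{e_j}(x),t)$, so that $w-\psi_j$ has a local minimum at $(x_j,t_j)$. Take $e=(1+s)e_j$ in \eqref{pen} and differentiate at $s=0$. Since $E_{(1+s)e_j}=E_{e_j}\circ E_{se_j}$, we get
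\[
e_j\cdot X\psi_j(x_j,t_j)=4j|e_j|^4\neq0.
\]
The point is not characteristic, and therefore $\partial_t\psi_j+G[\psi_j]\ge0$ at $(x_j,t_j)$. As $\psi_j\to\phi$ in $C^2$ near $(x_0,t_0)$, we obtain $\phi_t+G^*[\phi]\ge0$ at $(x_0,t_0)$.

\smallskip
2. $e_j=0$. The function $e\mapsto\phi(E_e(x_j),t_j)-j|e|^4$ has a maximum at $0$. By \eqref{taylor}, $X\phi=0$ and $X^2\phi\le0$ at $(x_j,t_j)$. Fix a unit vector $\nu\in\R^m$. By the rank condition there is $p$ with $p\,\sigma(x_j)=\nu$. Perturbing $\nabla\phi$ by small multiples of $p$ shows that, at $(x_j,t_j)$,
\[
G^*[\phi]\ge\langle X^2\phi\,\nu,\nu\rangle-\tr X^2\phi\ge0.
\]
The map $e\mapsto E_e(x_j)$ has the injective differential $\sigma(x_j)$ at $0$. So there is a $C^2$ map $\xi$, defined near $x_j$, with $\xi(E_e(x_j))=e$ for small $e$. Set
\[
\psi(x,t)=\phi(E_{-\xi(x)}(x),t)-j|\xi(x)|^4.
\]
Taking $e=-\xi(x)$ in \eqref{pen} shows that $w-\psi$ has a local minimum at $(x_j,t_j)$. Moreover $\psi(E_e(x_j),t)=\phi(x_j,t)-j|e|^4$. By \eqref{taylor}, $X\psi=0$ and $X^2\psi=0$ at $(x_j,t_j)$, so the relaxed inequality reads $\phi_t=\psi_t\ge0$. Thus $\phi_t+G^*[\phi]\ge0$ at $(x_j,t_j)$, and by upper semicontinuity also at $(x_0,t_0)$.
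\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Lemma \ref{init2} is the initialization step. Corollary \ref{relaxed} and Lemma \ref{bg} give the propagation step. Section \ref{method} then yields \eqref{limit}.
\end{proof}

\appendix
\section{Appendix}

\subsection{The traveling wave equation}\label{appwave}

For the existence of $(q,c)$ we refer to \cite{aw,fml}. It is assumed in \cite{dzs} that $\dot q\ge0$, that $|\ddot q|\le N\dot q$, and that $q$ tends exponentially to $m_\pm$. These assumptions imply \eqref{q}. Indeed, by Gronwall's inequality $\dot q$ cannot vanish at a point without vanishing identically. Integrating $|\ddot q|\le N\dot q$ over half lines gives $\dot q\le N\min\{m_+-q,\,q-m_-\}$, so $\dot q$ decays exponentially too.

\subsection{Geodesics of the Riemannian approximation}\label{appgeo}

Let $\sigma\in C^2$ have compact support, and put $A_\ep=\sigma_\ep\sigma_\ep^T$. Since $\ep^{2k}I_n\le A_\ep\le CI_n$, the $C^2$ metric $A_\ep^{-1}$ is complete and $|x-y|\le Cd_\ep(x,y)$. The matrix $\sigma_\ep^TA_\ep^{-1}\sigma_\ep$ is an orthogonal projection. So a solution of \eqref{control} has Riemannian speed at most $|\alpha|$, which gives (R1).

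By the Hopf--Rinow theorem there is a geodesic $\gamma:\R\to\R^n$ with $\gamma(s_0)=x$, $\gamma(s_1)=y$ and constant speed $d_\ep(x,y)/(s_1-s_0)$. It is $C^3$, because the Christoffel symbols are $C^1$. The function $\alpha=\sigma_\ep^T(\gamma)A_\ep^{-1}(\gamma)\dot\gamma$ is $C^2$ and satisfies $\sigma_\ep(\gamma)\alpha=\dot\gamma$, and $|\alpha|$ equals the speed of $\gamma$. This gives (R2).

The field $\sigma_\ep(x)\alpha(s)$ is $C^2$ in $(s,x)$, hence so is its flow. The field and its first two derivatives in $x$ are bounded in terms of $\|\sigma\|_{C^2}$ alone. Gronwall's inequality for the first and second variational equations then gives (R3). No bound on $\dot\alpha$ is needed.

\subsection{The first order level set equation}\label{appcomp}

Suppose that a continuous Hamiltonian satisfies
\[
|G(x,p)-G(y,p)|\le C|x-y|(1+|p|),\qquad|G(x,p)-G(x,p')|\le C|p-p'|,\qquad G(x,0)=0.
\]
Then $v_t+G(x,\nabla v)=0$ has the comparison principle of Definition \ref{visc}, and it has a unique viscosity solution for each Lipschitz initial datum, see \cite{bcd,cil}. This classical result applies to $G(x,p)=c|p\,\sigma(x)|$ when $\sigma$ is bounded and Lipschitz continuous, and it is used in the same way in \cite{dzs}.

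\end{document}
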